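\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ugu}{\;{\stackrel{k}{=}}\;}

\begin{document}

\title{Schauder estimates for divergent nonlocal operators:\\
a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dipierro, Savin and Valdinoci proved a Schauder estimate for the fractional
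Laplacian of functions with polynomial growth. We determine all the translation
invariant elliptic operators of order $2s$ which satisfy this estimate at every
scale. The estimate of order $\gamma+2s$, with tail weight $|y|^{-n-2s-\kappa}$,
holds if and only if the rescaled kernels are bounded, away from the origin, in
the H\"older--Zygmund space of order $\max\{\gamma,\kappa\}$. This is true for all
$s>0$ and $\gamma,\kappa>-2s$, with no symmetry, sign or homogeneity assumption,
and it extends to $L^p$ tails.

For the fractional Laplacian we show that, outside the unit ball, only the
negative part of the solution is needed in the estimate, and that no weight with
faster than polynomial decay is admissible.

We also find the exact growth threshold in the Liouville Theorem for kernels of a
given H\"older regularity.
\end{abstract}

\section{Introduction}

For $s\in(0,1)$, the singular integral which defines $(-\Delta)^su$ requires $u$
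to be integrable against $(1+|y|)^{-n-2s}$, and blowup limits often grow too fast
for this. Dipierro, Savin and Valdinoci \cite{DSV} gave a meaning to the equation
for such functions, written $(-\Delta)^su\ugu f$, by truncating $u$ and
discarding polynomials of degree less than $k$. Their main result
\cite[Theorem 1.3]{DSV} states that solutions in $B_1$ satisfy
\begin{equation}\label{old}
\|u\|_{C^{\gamma+2s}(B_{1/2})}\le C\big([f]_{C^\gamma(B_1;\ell)}+J_{u,\ell}\big),
\qquad J_{u,\ell}:=\int_{B_{1/2}^c}\frac{|u(y)|}{|y|^{n+2s+\ell}}\,dy.
\end{equation}
Here $\ell\in\N=\{0,1,\dots\}$, the numbers $\gamma>0$ and $\gamma+2s$ are not
integers, and the H\"older seminorm of $f$ is taken modulo the space $\cP_\ell$
of polynomials of degree less than $\ell$ (with $\cP_0=\{0\}$).

It is suggested in \cite{DSV} that the theory should extend to general nonlocal
operators. In this paper we find exactly for which operators, and for which
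exponents, \eqref{old} holds. We also strengthen \eqref{old} for the fractional
Laplacian itself.\medskip

Let $s>0$. Throughout the paper, $L$ is defined by $\widehat{Lu}=m\hat u$, where
$m:\R^n\to\mathbb C$ is measurable and, for some $\Lambda\ge\lambda>0$,
\begin{equation}\label{ell}
\lambda|\xi|^{2s}\le|m(\xi)|\le\Lambda|\xi|^{2s}.
\end{equation}
This covers the nondegenerate strictly stable operators, the general elliptic
operators of order $2s$ of \cite{FR}, and all positive powers of $-\Delta$. The
operator acts on each Sobolev space $H^j(\R^n)$, $j\in\mathbb Z$, and hence on
$L^1(\R^n)$. It preserves $H^\infty:=\bigcap_jH^j(\R^n)$.

The kernel of $L$ is the distribution $K:=-\cF^{-1}m$. The rescaled operator
$L_r$ has symbol $m_r(\xi):=r^{2s}m(\xi/r)$ and kernel $K_r(y):=r^{n+2s}K(ry)$.
Thus an equation for $L$ in $B_r$ is an equation for $L_r$ in $B_1$, and $L_r=L$
when the kernel is homogeneous. We denote by $\chi_R$ the characteristic function
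of $B_R$, and we use a distributional form of \cite[Definition 1.1]{DSV}.

\begin{definition}\label{def}
Let $k\in\N$, $u\in L^1_{\rm loc}(\R^n)$, and let $f$ be a distribution in an open
set $\Omega$. We write $Lu\ugu f$ in $\Omega$ if there are $P_R\in\cP_k$ such that
$L(\chi_Ru)-P_R\to f$ in $\mathcal D'(\Omega)$ as $R\to+\infty$.
\end{definition}

The equation persists if we increase $k$ or add an element of $\cP_k$ to $f$. For
continuous $f$, the solutions of \cite{DSV} are solutions in this sense. Indeed,
\cite[Corollary 3.10]{DSV} gives $(-\Delta)^s(\chi_Ru)=f+P_R+e_R$ in $B_1$, with
$e_R$ smooth and $e_R\to0$ uniformly. This holds in the viscosity sense, and
therefore in the sense of distributions (see \cite[Section 3.4]{FR}).

We write $\cB^\beta_q$ for the Besov space $B^\beta_{q,\infty}$, and
$\cC^\beta:=\cB^\beta_\infty$ for the H\"older--Zygmund space. The latter is the
usual $C^\beta$ when $\beta>0$ is not an integer. From now on
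$p,q\in[1,+\infty]$ are conjugate exponents, and
$$
[K]_{\beta,q}:=\sup_{r>0}\|K_r\|_{\cB^\beta_q(B_2\setminus\overline{B_1})},\qquad
J^p_{u,\kappa}:=\sum_{j\ge0}2^{-j(2s+\kappa+n/p)}\|u\|_{L^p(B_{2^j}\setminus B_{1/2})}.
$$
The setting of \eqref{old} is $p=1$, $q=\infty$, since $J^1_{u,\kappa}$ is
comparable to $J_{u,\kappa}$. Our main result is the following.

\begin{theorem}[Characterization of the Schauder estimates]\label{MAIN}
Let $L$ satisfy \eqref{ell}, let $p\in[1,+\infty]$ and $\gamma,\kappa>-2s$, and
set $\beta:=\max\{\gamma,\kappa\}$. The following are equivalent.
\begin{itemize}
\item[(i)] $[K]_{\beta,q}<+\infty$.
\item[(ii)] For every $k\in\N$ there is $C>0$ such that, whenever $r>0$,
$u\in L^p_{\rm loc}(\R^n)$, $J^p_{u,\kappa}<+\infty$, $f\in\cC^\gamma(B_1)$ and
$L_ru\ugu f$ in $B_1$,
\begin{equation}\label{new}
\|u\|_{\cC^{\gamma+2s}(B_{1/2})}\le
C\Big(\inf_{P\in\cP_k}\|f-P\|_{\cC^\gamma(B_1)}+J^p_{u,\kappa}\Big).
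\end{equation}
\item[(iii)] There is $C>0$ such that, whenever $r>0$, $u\in H^\infty$ and
$L_ru=0$ in $B_1$,
$$\|u\|_{\cC^{\gamma+2s}(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+J^p_{u,\kappa}\big).$$
\end{itemize}
The constant in \eqref{new} depends only on $n,s,\lambda,\Lambda,p,\gamma,\kappa,k$
and a bound for $[K]_{\beta,q}$.
\end{theorem}

The fractional Laplacian satisfies (i) for every $\beta$. To recover \eqref{old},
take $p=1$, $\kappa=\ell$, and increase $k$ beyond $\max\{\ell,\gamma\}$. By
Taylor's formula, the infimum in \eqref{new} is then at most
$C[f]_{C^\gamma(B_1;\ell)}$. The integer and the nonpositive values of $\gamma$
are now included as well.

For a homogeneous kernel and $\gamma>0$, the theorem says that \eqref{new} holds
with the tail $J_{u,\kappa}$ if and only if $K$ is of class
$\cC^{\max\{\gamma,\kappa\}}$ on the unit sphere. It also settles the case of
singular kernels. For example, let $n\ge2$, $s\in(0,1)$ and
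$L=\sum_i(-\partial_i^2)^s$. The kernel is a measure on the coordinate axes, so
\eqref{new} holds exactly when $\max\{\gamma,\kappa\}\le-(n-1)/p$.\medskip

The closest earlier results give sufficient conditions. Abatangelo and Ros-Oton
\cite[Section 3]{AR} extended the definition of \cite{DSV}, with interior
estimates and Liouville theorems, to even homogeneous kernels which are
comparable to $|y|^{-n-2s}$ and regular on the sphere. Tails of fractional order
are used for these kernels by Ros-Oton and Weidner \cite{RW}. Other kernels are
considered in \cite{DDV}, and the fractional heat equation in \cite{DSVV}.

For solutions with $|u(y)|\le C(1+|y|)^{2s-\e}$, Fern\'andez-Real and Ros-Oton
\cite[Theorem 2.4.1]{FR}, \cite{FR2} proved Schauder estimates for symmetric
L\'evy operators under an integral H\"older condition on the kernel. For
$\gamma\in(0,1)$ their condition amounts to $[K]_{\gamma,1}<+\infty$, so
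Theorem~\ref{MAIN} with $p=\infty$ shows that it is also necessary. See
\cite{Sz,Ku} for related sufficient conditions. In the opposite direction,
particular rough kernels for which the estimate fails were constructed in
\cite{Se,RS}. To our knowledge, the implication from (iii) to (i), which applies
to each individual operator, is new even for symmetric stable operators.\medskip

For the fractional Laplacian, one can go beyond \eqref{old} and drop every growth
assumption on the positive part of $u$. We write $u_\pm:=\max\{\pm u,0\}$.

\begin{theorem}[One-sided Schauder estimates]\label{ONE}
Let $s\in(0,1)$, $k\in\N$ and $\gamma,\kappa>-2s$. Let
$u\in L^1_{\rm loc}(\R^n)$ be real valued, with $(-\Delta)^su\ugu f$ in $B_1$.
Then
$$
\|u\|_{\cC^{\gamma+2s}(B_{1/2})}\le C\bigg(\inf_{P\in\cP_k}\|f-P\|_{\cC^\gamma(B_1)}
+\int_{B_1\setminus B_{1/2}}|u|+\int_{B_1^c}\frac{u_-(y)}{|y|^{n+2s+\kappa}}\,dy\bigg),
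$$
where $C$ depends only on $n,s,k,\gamma,\kappa$.
\end{theorem}

For smooth kernels, any power of $|y|$ may thus be used in the tail. Nothing
better is possible, by the following global variant of the approximation theorem
of \cite{DSV0}.

\begin{proposition}\label{FAST}
Let $s\in(0,1)$. Assume, besides \eqref{ell}, that $m$ is continuous and
$\operatorname{Re}m(\xi)\ge\lambda|\xi|^{2s}$. Let $w>0$ be measurable, with
$(1+|y|)^Nw(y)$ bounded for every $N$. Then the functions $u\in H^\infty$ with
$Lu=0$ in $B_1$ are dense in $L^1(w\,dy)$. In particular, they satisfy no bound
$\|u\|_{L^\infty(B_{1/2})}\le C\int_{\R^n}|u|\,w$.
\end{proposition}

Condition (i) also yields a classification of entire solutions. For the
fractional Laplacian and $\beta=k$, it reduces to \cite[Theorem 1.5]{DSV}.

\begin{theorem}[Liouville Theorem]\label{LIOU}
Let $k\in\N$, $\beta>-2s$ and $[K]_{\beta,q}<+\infty$. If
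$u\in L^p_{\rm loc}(\R^n)$, $J^p_{u,\beta}<+\infty$ and $Lu\ugu0$ in every ball,
then $u$ is a polynomial of degree less than $2s+\beta$. Conversely, every
polynomial of degree less than $2s+\min\{\beta,k\}$ satisfies $Lu\ugu0$ in $\R^n$.
\end{theorem}

Since this conclusion is only qualitative, one may hope that it holds for every
polynomial growth, whatever the regularity of the kernel. This is false, and the
growth condition above is exact.

\begin{theorem}[Optimality of the Liouville Theorem]\label{CEX}
Let $n\ge2$, $s\in(0,1)$ and $\beta>0$. There is an operator
$Lu(x)={\rm p.v.}\int(u(x)-u(y))K(x-y)\,dy$, with $K$ even and homogeneous,
$\frac12\le|y|^{n+2s}K(y)\le\frac32$ and $[K]_{\beta,\infty}<+\infty$, which has
the following property. For every nonincreasing
$\omega:[1,+\infty)\to(0,+\infty)$ with
\begin{equation}\label{dini}
\int_1^{+\infty}\frac{\omega(t)}t\,dt=+\infty,
\end{equation}
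there is a real function $u\in C^\infty(\R^n)$, not a polynomial, such that
$|u(y)|\le|y|^{2s+\beta}\omega(|y|)$ for $|y|\ge1$, and $L(\chi_Ru)\to0$ locally
uniformly as $R\to+\infty$.
\end{theorem}

This function solves $Lu\ugu0$ in $\R^n$ for every $k$. If instead the integral
in \eqref{dini} converges, the same growth bound gives $J_{u,\beta}<+\infty$, and
Theorem~\ref{LIOU} applies.\medskip

Our main tool is Wiener's $1/f$ lemma in a weighted convolution algebra. It shows
that the frequency localized kernels of $L$ and of $L^{-1}$ decay at the same
rate. The first decay expresses the regularity of $K$, and the second turns out
to be equivalent to the Schauder estimate. The idea of dividing by the symbol in
a weighted algebra comes from the Liouville theorems of \cite{FW,BSS,GK}, and the
proof of Theorem~\ref{LIOU} follows that scheme. Grzywny and Kwa\'snicki
\cite{GK} also showed that the Liouville Theorem can fail for a general L\'evy
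operator. Theorem~\ref{CEX} concerns a stable operator comparable to the
fractional Laplacian, with the equation understood as in Definition~\ref{def}.
\medskip

Section~\ref{S2} collects some ancillary facts, and Section~\ref{S3} relates the
regularity of the kernel to $L^{-1}$. Theorem~\ref{MAIN} is proved in
Section~\ref{S4}, Theorem~\ref{ONE} and Proposition~\ref{FAST} in
Section~\ref{S5}, and Theorems~\ref{LIOU} and~\ref{CEX} in Section~\ref{S6}. An
appendix contains the proofs of three auxiliary lemmata.

\section{Some remarks on weighted spaces}\label{S2}

We use $\hat g(\xi)=\int g(x)e^{-ix\cdot\xi}dx$ and $g^{[t]}(x):=t^ng(tx)$. Let
$\cS$ be the Schwartz class, with the norms
$\|\varphi\|_{(N)}:=\max_{|\mu|\le N}\sup_x(1+|x|)^N|\partial^\mu\varphi(x)|$. Let
$\cS_k$ be the subspace of $\cS$ orthogonal to $\cP_k$, and let
$\cZ:=\{\theta:\hat\theta\in C^\infty_c(\R^n\setminus\{0\})\}$. For each
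$\theta\in\cZ$ we fix $\tilde\theta\in\cZ$ whose Fourier transform equals $1$
near the support of $\hat\theta$.

Fix $\Phi$ with $\hat\Phi\in C^\infty_c(B_2)$ and $\hat\Phi=1$ in $B_1$, and let
$\psi:=\Phi-\Phi^{[1/2]}\in\cZ$. Then (see \cite{Tr})
$$\|g\|_{\cB^\beta_q(\R^n)}=\|\Phi*g\|_{L^q}+\sup_{t=2,4,8,\dots}t^\beta\|\psi^{[t]}*g\|_{L^q},$$
and the norm in an open set is the infimum of the norms of the extensions.

For $a>0$ and $b:=a+n/p$, we define Banach spaces $X^a$ and $Y^a$ by the norms
$$
\|g\|_{X^a}:=\sup_{R\ge0}\,(1+R)^b\|g\|_{L^q(B_R^c)},\qquad
\|u\|_{Y^a}:=\sum_{j\ge0}2^{-jb}\|u\|_{L^p(B_{2^j})},
$$
and we set $Tu(x):=\|u(x+\cdot)\|_{Y^a}$. Both $L^p(\R^n)$ and $L^\infty(\R^n)$
embed in $Y^a$, and $J^p_{u,\kappa}=\|(1-\chi_{1/2})u\|_{Y^{2s+\kappa}}$.

\begin{lemma}\label{XY}
Write $X=X^a$ and $Y=Y^a$.
\begin{itemize}
\item[(a)] $|g|*|u|\le C\|g\|_X\,Tu$ pointwise. In particular,
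$\int(1+|y|)^d|g|\le C_d\|g\|_X$ for $0\le d<a$, and $Y$ embeds in $\cS'$.
\item[(b)] $Tu(x')\le C(1+|x-x'|)^b\,Tu(x)$, and $\|Tu\|_Y\le C\|u\|_Y$.
\item[(c)] $\|g_1*\dots*g_N\|_X\le N^b\sum_i\|g_i\|_X\prod_{j\ne i}\|g_j\|_{L^1}$.
\item[(d)] $\|g^{[t]}\|_X\le\max\{t^{-a},t^{n/p}\}\|g\|_X$. If $t\ge1$ and
$\delta>0$, then
$$\|(1-\chi_\delta)g^{[t]}\|_X\le C_\delta t^{-a}\|g\|_X,\qquad
\|g^{[t]}*u\|_Y\le C\|g\|_X\|u\|_Y.$$
\end{itemize}
\end{lemma}

\begin{proof}
Claim (a) is H\"older's inequality in $B_1$ and in each dyadic annulus. The first
claim in (b) follows from $B_R(x')\subset B_{R+|x-x'|}(x)$. For the second, let
$F_j(x):=\|u\|_{L^p(B_{2^j}(x))}$. Given $i$ and $j$, put $l:=\min\{i,j\}$ and
$l':=\max\{i,j\}$. Fubini's Theorem (not needed if $p=\infty$) gives
$$2^{-(i+j)b}\|F_j\|_{L^p(B_{2^i})}\le C2^{-(i+j)b}2^{nl/p}\|u\|_{L^p(B_{2^{l'+1}})}
=C2^{-la}2^{-l'b}\|u\|_{L^p(B_{2^{l'+1}})}.$$
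We sum in $i$ and $j$, using that $a>0$.

For (c), note that $|y_1+\dots+y_N|\ge R$ forces $|y_i|\ge R/N$ for some $i$, and
apply Young's inequality. The first two claims in (d) follow from
$\|g^{[t]}\|_{L^q(B_R^c)}=t^{n/p}\|g\|_{L^q(B_{tR}^c)}$. For the last one, we have
$$\|(\chi_1g^{[t]})*u\|_Y\le\|g\|_{L^1}\sup_{B_1}Tu,\qquad
|((1-\chi_1)g^{[t]})*u|\le C\|g\|_X\,Tu,$$
and we conclude by (b).
\end{proof}

The next three statements are variants of classical facts, and are proved in the
appendix. The first is Wiener's lemma, with a uniform bound.

\begin{lemma}\label{WIE}
Let $\theta\in\cZ$. If $\|g\|_{X^a}\le M$ and $|\hat g|\ge1/M$ on the support of
$\hat\theta$, then $\|\cF^{-1}(\hat\theta/\hat g)\|_{X^a}\le C(n,p,a,\theta,M)$.
\end{lemma}

\begin{lemma}\label{LOC}
Let $\beta\in\R$, $q\in[1,+\infty]$, $N\in\N$, $\theta\in\cZ$, and let
$\Omega'\Subset\Omega$ be bounded open sets. Assume that
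$|\langle g,\varphi\rangle|\le H\|\varphi\|_{(N)}$ for all $\varphi\in\cS$. Then,
with $C$ independent of $g$ and $H$,
\begin{align}
\sup_{t\ge1}t^\beta\|\theta^{[t]}*g\|_{L^q(\Omega')}
&\le C\big(\|g\|_{\cB^\beta_q(\Omega)}+H\big),\label{loc1}\\
\|g\|_{\cB^\beta_q(\Omega')}
&\le C\Big(\sup_{t\ge1}t^\beta\|\psi^{[t]}*g\|_{L^q(\Omega)}+H\Big).\label{loc2}
\end{align}
\end{lemma}

\begin{lemma}\label{EHR}
Let $B$ be a ball and $\alpha,\e>0$. There is an integer $N\ge1$ such that
$$\|U\|_{L^p(B)}\le\e\|U\|_{\cC^\alpha(B)}+N\sum_{|\mu|<N}\Big|\int_Bx^\mu U\Big|
\qquad\text{for all }U\in\cC^\alpha(B).$$
\end{lemma}

\section{The role of the kernel for divergent operators}\label{S3}

Here we translate condition (i) into a decay property of $L$ and of its inverse.
For $\theta\in\cZ$ we set $L_r^{-1}\theta:=\cF^{-1}(\hat\theta/m_r)$. Every $m_r$
satisfies \eqref{ell}, and $m_r(t\xi)=t^{2s}m_{r/t}(\xi)$. Hence
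\begin{equation}\label{scal}
\sup_{r>0}\|L_r^{\pm1}\theta\|_{L^\infty}<+\infty,\qquad
L_r^{\pm1}\theta^{[t]}=t^{\pm2s}\big(L_{r/t}^{\pm1}\theta\big)^{[t]}.
\end{equation}

\begin{proposition}\label{KER}
Let $\beta>-2s$ and $a:=2s+\beta$. The following are equivalent:
\begin{itemize}
\item[(1)] $[K]_{\beta,q}<+\infty$;
\item[(2)] $\sup_{r>0}\|L_r\theta\|_{X^a}<+\infty$ for every $\theta\in\cZ$;
\item[(3)] $\sup_{r>0}\|L_r^{-1}\theta\|_{X^a}<+\infty$ for every $\theta\in\cZ$.
\end{itemize}
The bounds in (2) and (3) depend on $L$ only through $\lambda$, $\Lambda$ and a
bound for $[K]_{\beta,q}$.
\end{proposition}

\begin{proof}
We have $|\langle K_r,\varphi\rangle|\le\Lambda\int|\xi|^{2s}|\hat\varphi|$, so
Lemma~\ref{LOC} applies to $K_r$ with $N$ and $H$ independent of $r$. Since
$L_r\theta^{[t]}=-\theta^{[t]}*K_r$, formula \eqref{scal} gives, for every
annulus $A$,
\begin{equation}\label{ann}
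t^\beta\|\theta^{[t]}*K_r\|_{L^q(A)}=t^{a+n/p}\|L_{r/t}\theta\|_{L^q(tA)}.
\end{equation}
Assume (1) and take $A=\{5/4<|y|<7/4\}$. By \eqref{loc1} and \eqref{ann},
$\|L_r\theta\|_{L^q(tA)}\le Ct^{-a-n/p}$ for all $r>0$ and $t\ge1$. Summing over
a geometric sequence of values of $t$, and using \eqref{scal} in $B_2$, we obtain
(2). Conversely, (2) bounds \eqref{ann} for $\theta=\psi$, $t\ge1$ and
$A=\{1/2<|y|<3\}$. Then (1) follows from \eqref{loc2}.

Assume (2) and let $g:=L_r\tilde\theta$. The function $\hat g$ is continuous and
equals $m_r$ a.e.\ near the support of $\hat\theta$. By \eqref{ell},
Lemma~\ref{WIE} applies with $M$ independent of $r$, and it gives (3). The same
argument with $g:=L_r^{-1}\tilde\theta$ shows that (3) implies (2).
\end{proof}

As a consequence, $L\varphi$ decays fast when $\varphi$ has enough vanishing
moments.

\begin{lemma}\label{TEST}
Let $\kappa>-2s$, $[K]_{\kappa,q}<+\infty$, and let $k\in\N$ with $k>\kappa$.
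There are $C$ and $N$ such that
$\|L\varphi\|_{X^{2s+\kappa}}\le C\|\varphi\|_{(N)}$ for all $\varphi\in\cS_k$.
\end{lemma}

\begin{proof}
Define $\varphi_t$ by
$\hat\varphi_t(\xi):=(\cF\tilde\psi)(\xi)\,\hat\varphi(t\xi)$. Taking Fourier
transforms, we see that
$$L\varphi=\sum_{t\in2^{\mathbb Z}}t^{2s}\big(\varphi_t*L_{1/t}\psi\big)^{[t]}
\qquad\text{in }L^2(\R^n).$$
The function $\hat\varphi$ vanishes to order $k$ at the origin and decays
rapidly, while $\hat\varphi_t$ is supported in a fixed annulus. Hence, for a
suitable $N$,
$$\|\varphi_t\|_{X^{2s+\kappa}}\le C\min\{t^k,t^{-2s-n-1}\}\|\varphi\|_{(N)}.$$
By Proposition~\ref{KER} and Lemma~\ref{XY}(c),(d), the general term of the
series has norm at most $Ct^{k-\kappa}\|\varphi\|_{(N)}$ in $X^{2s+\kappa}$ if
$t\le1$, and at most $Ct^{-1}\|\varphi\|_{(N)}$ if $t\ge1$. These bounds are
summable.
\end{proof}

\begin{corollary}\label{WEAK}
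In the setting of Lemma~\ref{TEST}, let $u\in Y^{2s+\kappa}$. Then
\begin{equation}\label{rep}
u*\psi^{[t]}=G_t*(u*L\psi^{[t]})\quad\text{for all }t>0,
\qquad\text{where }G_t:=L^{-1}\tilde\psi^{[t]}.
\end{equation}
If moreover $Lu\ugu f$ in $B_\rho$ and $0<\delta<\rho$, then
\begin{equation}\label{weak}
u*L\varphi=f*\varphi\quad\text{in }B_{\rho-\delta},
\qquad\text{for all }\varphi\in C^\infty_c(B_\delta)\cap\cS_k.
\end{equation}
\end{corollary}

\begin{proof}
We have $G_t*L\psi^{[t]}=\psi^{[t]}$. Also,
$|G_t|*|L\psi^{[t]}|\in X^{2s+\kappa}$ by Proposition~\ref{KER} and
Lemma~\ref{XY}(c), so \eqref{rep} follows from Fubini's Theorem. Next,
$(L(\chi_Ru)-P_R)*\varphi=(\chi_Ru)*L\varphi$. By Lemmata~\ref{TEST}
and~\ref{XY}(a), dominated convergence as $R\to+\infty$ gives \eqref{weak}.
\end{proof}

\section{Schauder estimates for divergent operators}\label{S4}

In this section we prove Theorem~\ref{MAIN}. We write $\alpha:=\gamma+2s>0$,
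$X:=X^{2s+\kappa}$ and $Y:=Y^{2s+\kappa}$. We start from an estimate which still
involves the values of $u$ in $B_{1/2}$.

\begin{proposition}\label{PRE}
Assume (i), and let $k\in\N$ with $k>\kappa$. Let $u\in Y$ and
$f\in\cC^\gamma(\R^n)$ satisfy
\begin{equation}\label{W}
u*L\varphi=f*\varphi\quad\text{in }B_{3/4},
\qquad\text{for all }\varphi\in C^\infty_c(B_{1/8})\cap\cS_k.
\end{equation}
Then $\|u\|_{\cC^\alpha(B_{5/8})}\le C\big(\|f\|_{\cC^\gamma(\R^n)}+\|u\|_Y\big)$.
\end{proposition}

\begin{proof}
We may assume that $\|f\|_{\cC^\gamma(\R^n)}+\|u\|_Y\le1$. Let $t\ge1$ and
$F_t:=u*L\psi^{[t]}$. We claim that
\begin{equation}\label{Ft}
\|F_t\|_Y\le Ct^{2s},\qquad\|F_t\|_{L^\infty(B_{3/4})}\le Ct^{-\gamma}.
\end{equation}
The first bound follows from \eqref{scal}, Proposition~\ref{KER} and
Lemma~\ref{XY}(d). For the second, write $\psi=\Delta^k\theta$ with
$\theta\in\cZ$, and take $\eta\in C^\infty_c(B_{1/8})$ equal to $1$ near the
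origin. Then $\psi^{[t]}=\varphi+\varrho$, where
$$\varphi:=t^{-2k}\Delta^k\big(\eta\theta^{[t]}\big),\qquad
\varrho:=t^{-2k}\Delta^k\big((1-\eta)\theta^{[t]}\big).$$
Both functions lie in $\cS_k$, and each Schwartz norm of $\varrho$ is $O(t^{-M})$
for every $M$. By \eqref{W},
$$F_t=f*\psi^{[t]}-f*\varrho+u*L\varrho\qquad\text{in }B_{3/4}.$$
The first term is $O(t^{-\gamma})$. The second is $O(t^{-M})$, and so is the
third by Lemma~\ref{TEST}. This proves \eqref{Ft}.

Now $G_t=t^{-2s}(L_{1/t}^{-1}\tilde\psi)^{[t]}$, and $L_{1/t}^{-1}\tilde\psi$ is
bounded in $X^{2s+\beta}$ by Proposition~\ref{KER}. Since $\beta\ge\kappa$,
Lemma~\ref{XY}(d) with $a=2s+\beta$ gives
$$\|G_t\|_{L^1}\le Ct^{-2s},\qquad\|(1-\chi_{1/16})G_t\|_X\le Ct^{-4s-\beta}.$$
We split $G_t$ accordingly in \eqref{rep}. By \eqref{Ft} and
Lemma~\ref{XY}(a),(b), in $B_{11/16}$ we have
$$|u*\psi^{[t]}|\le Ct^{-2s}\,t^{-\gamma}+Ct^{-4s-\beta}\,t^{2s}\le Ct^{-\alpha},$$
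because $\beta\ge\gamma$. The result follows from \eqref{loc2}, used with
$L^\infty$ norms.
\end{proof}

To remove the contribution of $B_{1/2}$ we take finite differences, an idea used
in \cite[Lemma 2.3]{DSV}. The maximum principle employed there is not available
for our operators, and Lemma~\ref{EHR} takes its place.

\begin{proof}[Proof of Theorem~\ref{MAIN}: (i) implies (ii)]
The assumptions are the same for all the operators $L_r$, so we take $r=1$. We
replace $f$ by an extension to $\R^n$ of $f-P$, with $P\in\cP_k$, and then
increase $k$ so that $k>\kappa$. It suffices to bound
$\|u\|_{\cC^\alpha(B_{1/2})}$ by a multiple of
$$E:=\|f\|_{\cC^\gamma(\R^n)}+J^p_{u,\kappa}.$$
Write $u=v+w$, with $v:=\chi_{1/2}u$, so that $\|w\|_Y\le E$. By \eqref{weak},
the identity in \eqref{W} holds in $B_{7/8}$. In view of Proposition~\ref{PRE},
we only need to show that
\begin{equation}\label{hole}
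\|v\|_{L^p}\le CE.
\end{equation}

Given an integer $N\ge1$, let $h:=e_1/(8N)$ and $Dg:=g(\cdot+h)-g$. The pair
$D^Nu$, $D^Nf$ satisfies \eqref{W}. Hence Proposition~\ref{PRE} gives
$$\|D^Nu\|_{\cC^\alpha(B_{5/8})}\le C_0\|D^Nv\|_{L^p}+C_NE,$$
with $C_0$ independent of $N$. We take the $N$ given by Lemma~\ref{EHR} for
$B=B_{5/8}$ and $\e=1/(2C_0)$. The function $D^Nv$ vanishes outside $B_{5/8}$ and
is orthogonal to $\cP_N$. So the moments of $D^Nu$ in $B_{5/8}$ of order less
than $N$ are those of $D^Nw$, and they are bounded by $CE$. Therefore
$$\|D^Nv\|_{L^p}\le\|D^Nu\|_{L^p(B_{5/8})}+CE\le\tfrac12\|D^Nv\|_{L^p}+CE.$$
Since $v\in L^p$, this gives $\|D^Nv\|_{L^p}\le CE$.

Finally, if $g$ vanishes outside $B_1$, then
$g(x)=-\sum_{j=0}^{16N-1}Dg(x+jh)$ for $x\in B_1$, and so
$\|g\|_{L^p}\le16N\|Dg\|_{L^p}$. Applying this to $v,Dv,\dots,D^{N-1}v$, we
obtain \eqref{hole}.
\end{proof}

If $u\in H^\infty$, then $\chi_Ru\to u$ in $L^2$, so $L_r(\chi_Ru)\to L_ru$ in the
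sense of distributions. Thus (ii) implies (iii). It remains to recover the
regularity of the kernel from the estimate.

\begin{proof}[Proof of Theorem~\ref{MAIN}: (iii) implies (i)]
\emph{Step 1: adding a right hand side.} Fix an integer $N>n+\alpha$. We claim
that, for all $u\in H^\infty$ and $r>0$,
\begin{equation}\label{inh}
\|u\|_{\cC^\alpha(B_{1/2})}\le C\big(\|L_ru\|_{C^N(B_2)}+\|u\|_{L^\infty(B_1)}+\|u\|_Y\big).
\end{equation}
We multiply $L_ru$ by a cutoff, and correct finitely many moments with fixed test
functions supported in $B_2\setminus\overline{B_1}$. This produces
$F\in C^\infty_c(B_2)$, equal to $L_ru$ in $B_1$, whose moments of order less
than $2s$ vanish, and with $\|F\|_{C^N}\le C\|L_ru\|_{C^N(B_2)}$. Then
$|\hat F(\xi)|\le C\|F\|_{C^N}\min\{|\xi|^{2s},|\xi|^{-N}\}$. Hence
$v:=\cF^{-1}(\hat F/m_r)$ lies in $H^\infty$, and
$\|v\|_{\cC^\alpha(\R^n)}\le C\|F\|_{C^N}$. Applying (iii) to $u-v$, we get
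\eqref{inh}.

Now fix $\theta\in\cZ$. For $r>0$, $t\ge1$ and a bounded, compactly supported
function $h$, let
$$u:=(L_r^{-1}\theta^{[t]})*h,\qquad U(x):=\|u\|_{L^\infty(B_1(x))}.$$
Since $\hat u$ is bounded and compactly supported, $u\in H^\infty$. Also
$L_ru=\theta^{[t]}*h$ and $u=\tilde\theta^{[t]}*u$. We apply \eqref{loc1}, with
$L^\infty$ norms, and \eqref{inh} to the translates of $u$, and find that
\begin{equation}\label{star}
|u(x)|\le Ct^{-\alpha}\big(\|\theta^{[t]}*h\|_{C^N(B_2(x))}+U(x)+Tu(x)\big),
\end{equation}
with $C$ independent of $x$, $r$, $t$ and $h$.\smallskip

\emph{Step 2: $[K]_{\kappa,q}$ is finite.} We take the supremum of \eqref{star}
over $B_1(x)$. Since $|u(z)|\le U$ in $B_1(z)$, we have $Tu\le TU$ and
$\|u\|_{L^\infty(B_2(x))}\le C\,TU(x)$. By Lemma~\ref{XY}(a),(b), we obtain
\begin{equation}\label{UU}
U\le C_t\,Th+Ct^{-\alpha}\,TU\qquad\text{in }\R^n,
\end{equation}
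where only $C_t$ depends on $t$. By Lemma~\ref{XY}(b) again,
$$\|U\|_Y\le CC_t\|h\|_Y+Ct^{-\alpha}\|U\|_Y.$$
The norm $\|U\|_Y$ is finite, since $U$ is bounded. We fix $t$ large,
independently of $r$ and $h$, and absorb the last term. Then \eqref{UU} at the
origin gives $|u(0)|\le C\|h\|_Y$.

If $h$ vanishes in $B_R$, then
$\|h\|_Y\le C(1+R)^{-2s-\kappa-n/p}\|h\|_{L^p}$. By duality,
$\|L_r^{-1}\theta^{[t]}\|_X\le C$. Since $t$ is fixed and $r$ is arbitrary,
\eqref{scal} yields
\begin{equation}\label{kap}
\sup_{r>0}\|L_r^{-1}\theta\|_X<+\infty.
\end{equation}
By Proposition~\ref{KER}, $[K]_{\kappa,q}<+\infty$.\smallskip

\emph{Step 3: $[K]_{\gamma,q}$ is finite.} Let now $t\ge1$ be arbitrary. Fix an
integer $l\ge1$ with $(l-1)\alpha\ge n/p$. Let $h$ vanish in $B_{l+3}$, with
$\|h\|_{L^p}\le1$. By \eqref{kap}, the functions $L_r^{-1}\theta$ are bounded in
$L^1\cap L^q$. Hence \eqref{scal} gives
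$$Tu\le C\|u\|_{L^p}\le Ct^{-2s},\qquad\|u\|_{L^\infty}\le Ct^{-2s+n/p}.$$
Moreover $\|\theta^{[t]}*h\|_{C^N(B_{l+2})}\le Ct^{-2s}$, as $\theta\in\cS$.
Setting $M_j:=\sup_{|x|\le j}|u(x)|$, we deduce from \eqref{star} that
$M_j\le Ct^{-\alpha}(t^{-2s}+M_{j+1})$ for $0\le j<l$. Thus
$$|u(0)|\le Ct^{-\alpha-2s}+Ct^{-l\alpha}\,t^{-2s+n/p}\le Ct^{-\alpha-2s}.$$
By duality, $\|L_r^{-1}\theta^{[t]}\|_{L^q(B_{l+3}^c)}\le Ct^{-\alpha-2s}$. In
view of \eqref{scal}, this means that
$$\|L_r^{-1}\theta\|_{L^q(B^c_{(l+3)t})}\le Ct^{-\alpha-n/p}
\qquad\text{for all }r>0\text{ and }t\ge1.$$
Together with \eqref{kap}, this bounds $L_r^{-1}\theta$ in $X^{2s+\gamma}$, and
Proposition~\ref{KER} gives $[K]_{\gamma,q}<+\infty$. Steps 2 and 3 prove (i).
\end{proof}

\section{The tail term in the Schauder estimates}\label{S5}

For nondivergent equations, it is known that the tail of $u_+$ is controlled by
the tail of $u_-$ and a local norm \cite{DKP}. Schauder estimates without tail
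for nonnegative solutions are given in \cite{CLWX}. To prove Theorem~\ref{ONE},
we need a test function $\varphi$ with many vanishing moments, such that
$(-\Delta)^s\varphi$ is zero in $B_{1/2}$ and has a sign outside $B_1$.

\begin{proof}[Proof of Theorem~\ref{ONE}]
Consider the function which equals $\chi_{3/4}$ outside $B_{5/8}$ and is given in
$B_{5/8}$ by the Poisson formula for $(-\Delta)^s$. Mollifying it, we obtain a
nonzero $\eta\in C^\infty_c(B_1)$, with $\eta\ge0$ and $(-\Delta)^s\eta=0$ in
$B_{1/2}$. Fix $N\in\N$ with $2N\ge\max\{k,\kappa\}$, and let
$\varphi:=\Delta^N\eta\in\cS_k$.

The function $g:=-(-\Delta)^s\varphi$ is bounded and vanishes in $B_{1/2}$. Since
$\Delta|y|^{-d}=d(d+2-n)|y|^{-d-2}$, there is $c>0$ such that
$$g(y)=c\int_{\R^n}\frac{\eta(x)}{|x-y|^{n+2s+2N}}\,dx\qquad\text{for }|y|\ge1.$$
So $g$ is comparable to $|y|^{-n-2s-2N}$ in $B_1^c$. By Definition~\ref{def},
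$\int_{B_R}ug\to-\langle f-P,\varphi\rangle$ for every $P\in\cP_k$. Hence, by
monotone convergence,
$$\int_{B_1^c}u_+\,g\le C\|f-P\|_{\cC^\gamma(B_1)}+C\int_{B_1\setminus B_{1/2}}|u|
+\int_{B_1^c}u_-\,g.$$
It follows that $J_{u,2N}$ is bounded by the right hand side of the desired
estimate. We conclude by Theorem~\ref{MAIN}, with $p=1$ and $2N$ in place of
$\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{FAST}]
Let $|g(-y)|\le w(y)$, and assume that $g*u(0)=0$ for all $u\in H^\infty$ with
$Lu=0$ in $B_1$. By the Hahn--Banach Theorem, it suffices to show that $g=0$.
Note that $\hat g\in C^\infty\cap L^2$, and let
$\varphi:=\cF^{-1}(|\xi|^2\hat g/m)\in H^{-2}(\R^n)$.

For $h\in C^\infty_c(\R^n\setminus\overline{B_1})$, the function
$u:=\cF^{-1}(|\xi|^2\hat h/m)$ lies in $H^\infty$, and $Lu=-\Delta h$ vanishes in
$B_1$. Hence $\varphi*h(0)=g*u(0)=0$. So $\varphi$ has compact support,
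$\hat\varphi$ is entire, and $m\hat\varphi=|\xi|^2\hat g$ is smooth.

Suppose that $\varphi\ne0$. Then there are a unit vector $e$ and $d\in\N$ such
that $\hat\varphi(te)=t^dA(t)$, with $A$ analytic and $A(0)\ne0$. Thus $t^dm(te)$
is smooth near $t=0$. It is also $o(|t|^d)$, so $m(te)$ is smooth near $t=0$. Its
real part is nonnegative and vanishes at $t=0$, hence it is $O(t^2)$. This
contradicts $\operatorname{Re}m(te)\ge\lambda|t|^{2s}$. Therefore $\varphi=0$,
and $g=0$.

The last claim follows by density, since $L^1(w\,dy)$ contains functions which
are unbounded in $B_{1/2}$.
\end{proof}

\section{Liouville Theorem for divergent operators}\label{S6}

\begin{proof}[Proof of Theorem~\ref{LIOU}]
Suppose that $Lu\ugu0$ in every ball. We may assume that $k>\beta$. By
\eqref{weak}, $u*L\varphi=0$ in $\R^n$ for all
$\varphi\in C^\infty_c(\R^n)\cap\cS_k$. For $t>0$, write
$\psi^{[t]}=\Delta^k\theta$ with $\theta\in\cZ$, and approximate $\theta$ in
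$\cS$ by compactly supported functions. Lemma~\ref{TEST} gives
$u*L\psi^{[t]}=0$. By \eqref{rep}, $u*\psi^{[t]}=0$ for all $t>0$. So $\hat u$ is
supported at the origin, and $u$ is a polynomial. Its degree is less than
$2s+\beta$, because $J^p_{u,\beta}$ is finite.

Conversely, let $u$ be a polynomial of degree $d<2s+\min\{\beta,k\}$, and choose
$\kappa$ with $d-2s<\kappa<\min\{\beta,k\}$. If $\varphi\in\cS_k$, then
$(1+|y|)^dL\varphi\in L^1$, by Lemmata~\ref{TEST} and~\ref{XY}(a). So
$m\hat\varphi$ is of class $C^d$. It is also $O(|\xi|^{2s+k})=o(|\xi|^d)$ at the
origin, hence the moments of $L\varphi$ of order at most $d$ vanish. Thus
$u*L\varphi=0$, and $\langle L(\chi_Ru),\varphi\rangle\to0$ for all
$\varphi\in C^\infty_c(\R^n)\cap\cS_k$. Take test functions $\varphi_\mu$ dual to
the monomials $x^\mu$, $|\mu|<k$. Then Definition~\ref{def} holds with $f=0$ and
$P_R:=\sum_{|\mu|<k}\langle L(\chi_Ru),\varphi_\mu\rangle\,x^\mu$.
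\end{proof}

We turn to Theorem~\ref{CEX}. Let $\sigma(y):=y_1/|y|$, and take $\e>0$ with
$\e\sum_{j\ge1}2^{-j\beta}\le1/4$. We use the kernel of Weierstrass type
$$K(y):=\frac{1+2\e\sum_{j\ge1}2^{-j\beta}\cos\big(2^j\sigma(y)\big)}{|y|^{n+2s}}
=\sum_\nu c_\nu\frac{e^{i\nu\sigma(y)}}{|y|^{n+2s}}.$$
Here $\nu\in\{0,\pm2,\pm4,\pm8,\dots\}$, $c_0=1$, and $c_\nu=\e|\nu|^{-\beta}$
otherwise. This kernel is even and homogeneous, and it satisfies the two-sided
bound in the statement. Hence \eqref{ell} holds.

Let $g_\nu$ be the product of $e^{i\nu\sigma}|y|^{-n-2s}$ and a fixed cutoff
supported away from the origin. For an integer $l>\beta$ we have
$\|g_\nu\|_{C^l}\le C(1+|\nu|)^l$, and so, for $t\ge1$,
$$\sum_\nu c_\nu|\psi^{[t]}*g_\nu|\le
C\sum_\nu c_\nu\min\big\{1,(1+|\nu|)^lt^{-l}\big\}\le Ct^{-\beta}.$$
Therefore $[K]_{\beta,\infty}<+\infty$.

Let $\Omega:=\R^n\setminus\R e_1$. In $\Omega$, the vector $|z|\nabla\sigma(z)$
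is the projection of $e_1$ on $z^\perp$. In particular, it is nonzero and tangent
to the spheres centered at the origin. For $\zeta\in C^\infty_c(\Omega)$,
$N\in\{2,4,8,\dots\}$ and $\rho\in(0,+\infty]$, we define
$$w_N(y):=N^{2s+\beta}\zeta(y/N)\,e^{-iN\sigma(y)},\qquad
S_\rho\zeta(x):=\e\int_{B_\rho}\frac{\zeta(z)\,e^{-ix\cdot\nabla\sigma(z)}}{|z|^{n+2s}}\,dz.$$
The function $w_N$ resonates with one term of the kernel. The next lemma shows
that this can produce any prescribed effect in a fixed ball, up to a small error.

\begin{lemma}\label{OSC}
Let $M>0$. As $N\to+\infty$, we have $L(\chi_{\rho N}w_N)\to-S_\rho\zeta$,
uniformly in $\overline{B_M}$ and in $\rho\in(0,+\infty]$. Moreover, the
functions $S_\infty\zeta$, with $\zeta\in C^\infty_c(\Omega)$ complex valued, are
dense in $C(\overline{B_M})$.
\end{lemma}

\begin{proof}
For $|x|\le M$ and large $N$, the change of variable $y=Nz$ gives
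$$-L(\chi_{\rho N}w_N)(x)=N^\beta\sum_\nu c_\nu\int_{B_\rho}
\frac{\zeta(z)}{|z-x/N|^{n+2s}}\,e^{i\nu\sigma(z-x/N)-iN\sigma(z)}\,dz.$$
The term $\nu=N$ converges uniformly to $S_\rho\zeta(x)$. If $\nu\ne N$, then
$|\nu-N|\ge\frac12\max\{|\nu|,N\}$, and the phase is $(\nu-N)\Theta$, with
$$\Theta(z):=\sigma(z)+\frac{\nu}{\nu-N}\big(\sigma(z-x/N)-\sigma(z)\big).$$
On the support of $\zeta$ we have $\Theta=\sigma+O(1/N)$ in every $C^l$ norm,
uniformly in $\nu$ and $x$. So the field
$V:=\nabla\sigma/(\nabla\sigma\cdot\nabla\Theta)$ has uniformly bounded
derivatives there, and $V\cdot\nabla\Theta=1$. We integrate by parts $l>\beta$
times along $V$. No boundary term appears, because $V$ is tangent to
$\partial B_\rho$. Since $\sum c_\nu<+\infty$, the terms with $\nu\ne N$ add up
to $O(N^{\beta-l})$. This proves the first claim.

If a complex measure $\mu$ on $\overline{B_M}$ annihilates every $S_\infty\zeta$,
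then $\hat\mu=0$ on $\nabla\sigma(\Omega)$. This set contains every
$\xi\in\Omega$ with $\xi_1>0$: indeed $\xi=\nabla\sigma(z)$, where $z$ is a
suitable positive multiple of the projection of $e_1$ on $\xi^\perp$. Since
$\hat\mu$ is analytic, $\mu=0$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CEX}]
Take a real, nonzero $u_0\in C^\infty_c(B_1)$. We construct real functions
$u_M\in C^\infty_c(\R^n)$ and increasing radii $R_M>M$, for $M=1,2,\dots$ Given
$u_{M-1}$, we choose $R_M$ so that $u_{M-1}$ is supported in $B_{R_M}$. By
Lemma~\ref{OSC}, there is $\zeta$ such that
\begin{equation}\label{c1}
|Lu_{M-1}-S_\infty\zeta|\le1/M\qquad\text{in }B_M.
\end{equation}
Take $l\in\N$ with $\zeta$ supported in $\{2^{-l}<|z|<2^l\}$, and let
$N_j:=2^{2lj}$. The functions $w_{N_j}$ are supported in the disjoint annuli
$A_j:=\{2^{-l}N_j<|y|<2^lN_j\}$. There is $C_\zeta>0$ such that
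$|w_N(y)|\le C_\zeta|y|^{2s+\beta}$ and $|S_\rho\zeta|\le C_\zeta$, for all $N$
and $\rho$. By Lemma~\ref{OSC}, there is $j_0$ such that, for $j\ge j_0$, the
annulus $A_j$ lies outside $B_{R_M}$ and
\begin{equation}\label{c2}
|L(\chi_Rw_{N_j})+S_{R/N_j}\zeta|\le1/M\qquad\text{in }B_M,\text{ for all }R>0.
\end{equation}
By \eqref{dini} and the monotonicity of $\omega$, the series
$\sum_j\omega(2^lN_j)$ diverges. Hence there are finitely many numbers
$\tau_j\ge0$, with $j\ge j_0$, such that
\begin{equation}\label{c3}
\sum_j\tau_j=1,\qquad C_\zeta\tau_j\le\min\big\{1/M,\ \omega(2^lN_j)\big\}.
\end{equation}
We set $u_M:=u_{M-1}+\operatorname{Re}\sum_j\tau_jw_{N_j}$.

Let $R\ge R_M$, and let $\tau(R)\in[0,1]$ be the sum of the $\tau_j$ with
$A_j\subset B_R$. For these indices $S_{R/N_j}\zeta=S_\infty\zeta$. For the
others $S_{R/N_j}\zeta=0$, with at most one exception. Thus \eqref{c1},
\eqref{c2} and \eqref{c3} give
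\begin{equation}\label{c4}
\big|L(\chi_Ru_M)-(1-\tau(R))\,Lu_{M-1}\big|\le3/M\qquad\text{in }B_M.
\end{equation}
For large $R$, this says that $|Lu_M|\le3/M$ in $B_M$. Inserting the same bound
for $u_{M-1}$ in \eqref{c4}, we find, for $M\ge2$,
\begin{equation}\label{c5}
|L(\chi_Ru_M)|\le\frac6{M-1}\qquad\text{in }B_{M-1},\text{ for all }R\ge R_M.
\end{equation}

In each ball the sequence $u_M$ is eventually constant, so it converges to a
smooth function $u$. We have $\chi_Ru=\chi_Ru_M$ for $R_M\le R\le R_{M+1}$, hence
\eqref{c5} shows that $L(\chi_Ru)\to0$ locally uniformly. All the corrections have
disjoint supports, so \eqref{c3} gives $|u(y)|\le|y|^{2s+\beta}\omega(|y|)$ for
$|y|\ge1$. Finally, $u=u_0$ in $B_1$, and therefore $u$ is not a polynomial.
\end{proof}

\appendix

\section{Proof of Lemmata~\ref{WIE}, \ref{LOC} and~\ref{EHR}}

\begin{proof}[Proof of Lemma~\ref{WIE}]
We follow Wiener's localization argument. Let $\xi_0$ be in the support of
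$\hat\theta$, let $\e\in(0,1)$, and set
$\eta(x):=e^{i\xi_0\cdot x}\Phi^{[\e]}(x)$ and $h:=\eta-g*\eta/\hat g(\xi_0)$.
Then
$$h(x)=\frac1{\hat g(\xi_0)}\int g(y)\,e^{i\xi_0\cdot(x-y)}
\big(\Phi^{[\e]}(x)-\Phi^{[\e]}(x-y)\big)\,dy.$$
With $d:=\min\{1,a/2\}$, Lemma~\ref{XY}(a) gives
$$\|h\|_{L^1}\le CM\int|g(y)|\min\{1,\e|y|\}\,dy\le CM^2\e^d.$$
We fix $\e$, independently of $\xi_0$ and $g$, so that $\|h\|_{L^1}\le1/2$. By
Lemma~\ref{XY}(c), $\|h\|_{X^a}\le C$, and the $N$th convolution power of $h$ has
norm at most $CN^{b+1}2^{-N}$ in $X^a$. So the sum $H$ of these powers, for
$N\ge1$, satisfies $\|H\|_{X^a}\le C$. In $B_\e(\xi_0)$ we have
$1-\hat h=\hat g/\hat g(\xi_0)$, and thus $1/\hat g=(1+\hat H)/\hat g(\xi_0)$.

We cover the support of $\hat\theta$ by finitely many such balls $B_\e(\xi_j)$,
with corresponding functions $H_j$. We write $\theta=\sum_j\theta_j$, with
$\hat\theta_j\in C^\infty_c(B_\e(\xi_j))$ independent of $g$. Then
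$\cF^{-1}(\hat\theta/\hat g)=\sum_j(\theta_j+\theta_j*H_j)/\hat g(\xi_j)$, and
the claim follows from Lemma~\ref{XY}(c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LOC}]
Take $\eta\in C^\infty_c(\Omega)$ equal to $1$ near $\overline{\Omega'}$. Let
$G\in\cB^\beta_q(\R^n)$ agree with $g$ in $\Omega$. The support of
$\cF\theta^{[t]}$ meets a bounded number of dyadic annuli, so
$\|\theta^{[t]}*G\|_{L^q}\le Ct^{-\beta}\|G\|_{\cB^\beta_q}$ for $t\ge1$. For
$x\in\Omega'$,
$$\theta^{[t]}*(g-G)(x)=\big\langle g-G,\,(1-\eta)\,\theta^{[t]}(x-\cdot)\big\rangle.$$
Each Schwartz norm of this test function is $O(t^{-M})$ for every $M$. Since
$\cB^\beta_q(\R^n)$ embeds in $\cS'$, we obtain \eqref{loc1}.

For \eqref{loc2}, let $S$ be the supremum on its right hand side, and let
$g_t:=\psi^{[t]}*g$. With sums over $t=2,4,8,\dots$, near the support of $\eta$
we have
$$g=\sum_t\tilde\psi^{[t]}*(\mathbf 1_\Omega\,g_t)
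+\sum_t\tilde\psi^{[t]}*(\mathbf 1_{\Omega^c}\,g_t)+\Phi*g.$$
The terms of the first sum have frequencies comparable to $t$ and $L^q$ norm at
most $CSt^{-\beta}$. So this sum has norm at most $CS$ in $\cB^\beta_q(\R^n)$.
Next, $|g_t(y)|\le CHt^{n+N}(1+|y|)^N$. Hence, on the support of $\eta$, each
derivative of the general term of the second sum is $O(H/t)$. Each derivative of
$\Phi*g$ is $O(H)$ there. After multiplication by $\eta$, the last two
contributions have norm at most $CH$ in $\cB^\beta_q(\R^n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{EHR}]
Otherwise, there are functions $U_N$ with $\|U_N\|_{L^p(B)}=1$ and
$\|U_N\|_{\cC^\alpha(B)}\le1/\e$, whose moments of order less than $N$ are at
most $1/N$ in modulus. A subsequence converges uniformly in $B$. The limit has
norm $1$ and is orthogonal to all polynomials, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} N. Abatangelo, X. Ros-Oton, \emph{Obstacle problems for
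integro-differential operators: higher regularity of free boundaries}, Adv. Math.
360 (2020), 106931.

\bibitem{BSS} D. Berger, R. L. Schilling, E. Shargorodsky, \emph{The Liouville
theorem for a class of Fourier multipliers and its connection to coupling},
arXiv:2211.08929.

\bibitem{CLWX} W. Chen, C. Li, L. Wu, Z. Xin, \emph{Refined regularity for
nonlocal elliptic equations and applications}, arXiv:2502.04676.

\bibitem{DKP} A. Di Castro, T. Kuusi, G. Palatucci, \emph{Nonlocal Harnack
inequalities}, J. Funct. Anal. 267 (2014), 1807--1836.

\bibitem{DDV} S. Dipierro, A. Dzhugan, E. Valdinoci, \emph{Integral operators
defined ``up to a polynomial''}, arXiv:2201.12791.

\bibitem{DSV0} S. Dipierro, O. Savin, E. Valdinoci, \emph{All functions are
locally $s$-harmonic up to a small error}, J. Eur. Math. Soc. 19 (2017),
957--966.

\bibitem{DSV} S. Dipierro, O. Savin, E. Valdinoci, \emph{Definition of fractional
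Laplacian for functions with polynomial growth}, Rev. Mat. Iberoam. 35 (2019),
1079--1122. Statements are numbered as in arXiv:1610.04663.

\bibitem{DSVV} S. Dipierro, O. Savin, E. Valdinoci, R. Villa, \emph{Solutions of
the space-fractional heat equation with polynomial growth: Liouville theorems and
Schauder estimates}, arXiv:2611.03840.

\bibitem{FW} M. M. Fall, T. Weth, \emph{Liouville theorems for a general class of
nonlocal operators}, arXiv:1504.00419.

\bibitem{FR} X. Fern\'andez-Real, X. Ros-Oton, \emph{Integro-Differential
Elliptic Equations}, Birkh\"auser, 2024; arXiv:2411.12455.

\bibitem{FR2} X. Fern\'andez-Real, X. Ros-Oton, \emph{Schauder and
Cordes--Nirenberg estimates for nonlocal elliptic equations with singular
kernels}, arXiv:2308.11383.

\bibitem{GK} T. Grzywny, M. Kwa\'snicki, \emph{Liouville's theorems for L\'evy
operators}, arXiv:2301.08540.

\bibitem{Ku} F. K\"uhn, \emph{Interior Schauder estimates for elliptic equations
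associated with L\'evy operators}, Potential Anal. 56 (2022), 459--481.

\bibitem{RS} X. Ros-Oton, J. Serra, \emph{Regularity theory for general stable
operators}, J. Differential Equations 260 (2016), 8675--8715.

\bibitem{RW} X. Ros-Oton, M. Weidner, \emph{Regularity for nonlocal equations
with local Neumann boundary conditions}, arXiv:2403.17723.

\bibitem{Se} J. Serra, \emph{$C^{\sigma+\alpha}$ regularity for concave nonlocal
fully nonlinear elliptic equations with rough kernels}, arXiv:1405.0930.

\bibitem{Sz} P. Sztonyk, \emph{Regularity of harmonic functions for anisotropic
fractional Laplacian}, arXiv:0706.0413.

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
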